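# Exact charm-sector relations and a sharp bound for the magnetic moments of the $P_{\psi s}^{\Lambda}$ pentaquarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent light-cone sum rule analysis proposed two signatures of compact $P_{\psi s}^\Lambda$ structure: $\mu_u/\mu_d=-2$ for four diquark currents $J_1$–$J_4$, and $\mu_c=0$ for $J_3$. We obtain the four correlators in closed form, with exact charm-mass dependence and without gluon exchange between quark lines, and extend the analysis to all isoscalar derivative-free spin-$\frac12$ currents. Let $\mu_0=e_c/2m_c\simeq0.49\,\mu_N$. We find four results. (i) The ratio $-2$ holds for every isoscalar state, compact or molecular. (ii) The zero for $J_3$ is a cancellation between opposite parities, and it fails at orders $m_s\langle\bar qq\rangle$ and $\langle\bar qq\rangle\langle\bar ss\rangle$. (iii) For a scalar cluster times a charm field, the magnetic spectral density is proportional to the chirally odd mass density. This gives $\mu=-\mu_0$ for $J_1$ and $J_4$, and $\mu=+\mu_0$ for the $\Xi_c\bar D$ current, independently of condensates, Borel mass and threshold. (iv) There are 53 independent currents. We diagonalize their perturbative charm response and prove the sharp bound $|\mu_c|\le2\mu_0/\sqrt3\simeq0.57\,\mu_N$. A coordinate-space version of the bound holds for arbitrary light-quark dynamics.

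## I. Introduction

Hidden-charm pentaquarks were discovered by LHCb in the $J/\psi p$ channel [1]. The strange candidates $P_{\psi s}^\Lambda(4459)$ and $P_{\psi s}^\Lambda(4338)$ followed in $J/\psi\Lambda$ [2]. Both molecular and diquark descriptions reproduce their masses, so other observables are needed to separate the two pictures.

Magnetic moments have been studied for this purpose in quark models [3,4] and in light-cone sum rules (LCSR) [5]. Özdem [6] decomposed the LCSR moments of four compact currents from Ref. [7] by flavor. He found $\mu_u/\mu_d=-2$, against $-1/2$ for molecular currents, and moments of magnitude $1$–$3\,\mu_N$. He also found $\mu_c=0$ for one current and left the derivation of this zero open. Later papers apply the same decomposition to other multiquark states [8].

Related effects are known for ordinary baryons. The leading light-quark terms drop out of the $\Lambda_c$ sum rule [9]. For the Ioffe current, the perturbative term of the unlike quark vanishes [10], and Mutuk [11] finds that condensates restore it for $\Sigma_Q$.

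Here we determine which flavor relations follow from the algebra of the pentaquark currents, and how large the charm contribution can be for any current. The identities of Signatures II and III, and the spectrum and bounds of Signature IV, are to our knowledge new.

Section II derives the sum rules, Sec. III presents the relations and bounds, and Sec. IV summarizes. Spectral densities and the proof of one inequality are given in the appendices.

## II. Sum rule derivation

We use the Euclidean correlator $\Pi=\langle J(x)J^\dagger(0)\rangle_F$ in a weak electromagnetic background [10,12], with straight gauge links factored out. Take $x$, of length $r$, as the time axis. In terms of two commuting sets of Pauli matrices,
$$\gamma^0=\tau_3,\qquad\gamma^k=i\tau_2\sigma_k,\qquad\gamma_5=\tau_1,\qquad C\gamma_5=-i\sigma_2 .$$
To first order in a magnetic field $H$ along $z$,
$$\Pi=\Pi_A+\tau_3\Pi_B+H\sigma_z\big(\hat\Pi_A+\tau_3\hat\Pi_B\big).\tag{1}$$
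The electric components of $F$ enter other structures. Moments are given in units of $e$.

For a free Dirac field of mass $w$ and unit charge, the field multiplies the proper-time integrand by $1+T\sigma_zH$, where $T$ is the proper time. With $D_w=wK_1(wr)/4\pi^2r$, the four functions in Eq. (1) are then
$$A_w=-\partial_rD_w=\frac{w^2K_2(wr)}{4\pi^2r},\quad B_w=wD_w,\quad\hat A_w=\frac r2D_w,\quad\hat B_w=\frac{wK_0(wr)}{8\pi^2}.\tag{2}$$
Functions without a subscript refer to $w=m_c$. We will repeatedly use
$$\hat A=\frac r{2m_c}B .\tag{3}$$

We define spectral densities by
$$\Pi_A=\int ds\,\rho_1A_{\sqrt s},\qquad\Pi_B=\int ds\,\rho_0D_{\sqrt s},\qquad\hat\Pi_A=\frac r2\int ds\,\rho_MD_{\sqrt s}.\tag{4}$$
Here $\rho_1$ and $\rho_0$ are the chirally even and odd mass densities. The function $\hat\Pi_A$ multiplies the totally antisymmetric part of $\not p\not\varepsilon\not q$, whose hadronic coefficient is $F_M=F_1+F_2$.

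For a real photon, the terms linear in $F$ carry a factor $\int_0^1du\,e^{iuq\cdot x}$. In momentum space $\hat\Pi_A$ therefore becomes $\int du\,ds\,\rho_M/[s-(p+uq)^2]^2$. The symmetric double Borel transformation sets $u=\frac12$ and produces the weight $e^{-s/M^2}$.

Write $\{X\}=\int^{s_0}ds\,e^{-s/M^2}X$. Under the usual pole-plus-continuum ansatz, a $\frac12^-$ state of mass $m_P$ and residue $\lambda$ satisfies
$$\big(\{\rho_1\},\{\rho_0\},\{\rho_M\}\big)=\lambda^2e^{-m_P^2/M^2}\,(1,\,m_P,\,F_M).$$
The moment $\mu=F_M/2m_P$ can thus be extracted in either of two ways:
$$\text{(a)}\quad\mu=\frac{\{\rho_M\}}{2\{\rho_0\}},\qquad\qquad\text{(b)}\quad\mu=\frac{\{\rho_M\}}{2\{\sqrt s\rho_1\}} .\tag{5}$$
The flavor contribution $\mu_f$ is the part proportional to $e_f$.

Let $h=C\bar c^T$, a Dirac field of charge $-e_c$. Write $[q\Gamma q']=q^TC\Gamma q'$. The currents of Refs. [6,7] are
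$$\begin{aligned}
J_1&=[u\gamma_5d][s\gamma_5c]\,h,&\qquad J_3&=\tfrac1{\sqrt2}\big([u\gamma_\mu s][d\gamma_5c]-(u\leftrightarrow d)\big)\gamma_5\gamma^\mu h,\\
J_2&=[u\gamma_5d][s\gamma_\mu c]\,\gamma_5\gamma^\mu h,&\qquad J_4&=\tfrac1{\sqrt2}\big([u\gamma_\mu s][d\gamma^\mu c]-(u\leftrightarrow d)\big)h .
\end{aligned}\tag{6}$$
The color indices $d,e,f,g,c$ of the five fields, in this order, are contracted with $\varepsilon^{abc}\varepsilon^{ade}\varepsilon^{bfg}$.

On the QCD side we use the *factorized* operator product expansion (OPE). No gluon connects different lines, and the charm lines are free. Contractions that annihilate the $c\bar c$ pair at one point are dropped, as in Ref. [6]. Each line is then
$$G_i=A_i+\tau_3B_i+e_iH\sigma_z(\hat A_i+\tau_3\hat B_i).\tag{7}$$
For light quarks, in the convention $\chi<0$,
$$A_q=\frac1{2\pi^2r^3}+\dots,\quad B_q=\frac{m_q}{4\pi^2r^2}-\frac{\langle\bar qq\rangle}{12}+\dots,\quad\hat A_q=\frac1{8\pi^2r}+\dots,\quad\hat B_q=\frac{\chi\langle\bar qq\rangle\varphi_\gamma(\frac12)}{12}+\dots$$
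The dots stand for higher condensates and for two-particle photon distribution amplitudes of any twist [12]. Their form will not matter. We take $m_u=m_d$.

The color tensor equals $\varepsilon^{dfg}\delta^{ce}-\varepsilon^{efg}\delta^{cd}$. Its squared norm is 24, and its overlap with the tensor with $d\leftrightarrow f$ is $-18+6+6+6=0$. The exchange contractions of $J_3$ and $J_4$ therefore vanish.

For the Dirac algebra, note that
$$\gamma_5\gamma_\mu\otimes\gamma_5\gamma^\mu=-\sum_{a=0}^3V_a\otimes V_a,\qquad V_0=\tau_2,\quad V_k=\tau_3\sigma_k .$$
Let $\tilde G$ be $G$ with $\sigma\to-\sigma$, and define
$$S_{12}=A_1A_2+B_1B_2,\qquad\bar S_{12}=A_1A_2-B_1B_2,$$
$$W_{12}=e_1(\hat A_1A_2+\hat B_1B_2)+e_2(A_1\hat A_2+B_1\hat B_2).$$
A scalar diquark gives ${\rm Tr}[\tilde G_1G_2]=4S_{12}$. A vector diquark gives $L_{ab}={\rm Tr}[\tilde G_1V_aG_2V_b]$, with
$$L_{00}=4\bar S_{12},\qquad L_{0k}=L_{k0}=0,\qquad L_{kl}=4S_{12}\delta_{kl}-4iH\epsilon_{klz}W_{12}.\tag{8}$$

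In $J_4$ the two vector loops are contracted with each other, and the term linear in $H$ drops out. Up to the common factor $24\times16=384$,
$$\Pi^{J_1}=S_{ud}S_{sc}\,G_h,\qquad\Pi^{J_4}=(3S_{qs}S_{qc}+\bar S_{qs}\bar S_{qc})\,G_h .\tag{9}$$

For $J_2$ and $J_3$ we need $L_{ab}V_aG_hV_b$. Using $\tau_2\tau_3\tau_2=-\tau_3$, $\sigma_k\sigma_z\sigma_k=-\sigma_z$ and $\epsilon_{klz}\sigma_k\sigma_l=2i\sigma_z$, we find, up to the same factor,
$$\begin{aligned}
\Pi_A&=S\,(4A_1A_2+2B_1B_2)A,&\qquad\hat\Pi_A&=2S\,(W_{12}A+e_cB_1B_2\hat A),\\
\Pi_B&=S\,(2A_1A_2+4B_1B_2)B,&\qquad\hat\Pi_B&=2S\,(W_{12}B+e_cA_1A_2\hat B).
\end{aligned}\tag{10}$$
For $J_2$, the lines are $(1,2)=(s,c)$ and $S=S_{ud}$. For $J_3$, they are $(1,2)=(q,s)$ and $S=S_{qc}$, with $e_1=(e_u+e_d)/2$.

Equations (9) and (10) are the complete factorized OPE of these structures for the four currents. Appendix A converts them into spectral densities.

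## III. Results and discussions

### A. Input parameters and numerical values

The only numerical input is the charm mass. With the value $m_c=1.273$ GeV used in Ref. [6],
$$\mu_0\equiv\frac{e_c}{2m_c}=\frac23\frac{m_N}{m_c}\,\mu_N=0.49\,\mu_N .$$
The mass scheme is not fixed at this order, and $m_c=1.5$ GeV would give $0.42\,\mu_N$. Table I collects the results derived below.

**Table I.** Flavor decomposition in the factorized OPE, with normalization (5a). The quantities $f$ and $\delta$ are defined in Eqs. (11) and (21).

| Current | Light-quark terms | $\mu_c$ | $\mu_c/\mu_N$ in Ref. [6] |
|---|---|---|---|
| $J_1$ | 0 | $-\mu_0$ | $-1.31$ |
| $J_2$ | $s$ only, Eq. (10) | $(1+\delta)\mu_0$ | $1.00$ |
| $J_3$ | Eq. (10) | $f\mu_0/2$ | $0$ |
| $J_4$ | 0 | $-\mu_0$ | $-1.69$ |
| $\Xi_c\bar D$ | 0 | $+\mu_0$ | – |

### B. Analytic signatures from the flavor decomposition

**Signature I: the ratio $\mu_u/\mu_d=-2$ is universal.** The operator $\bar u\gamma_\mu u-\bar d\gamma_\mu d$ is an isovector. Its matrix elements vanish between isoscalar states, and so does its correlator with two isoscalar currents. Hence
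$$\mu_u/e_u=\mu_d/e_d$$
in full QCD with $m_u=m_d$, and also order by order in the OPE.

The ratio therefore carries no information on compactness. The value $-1/2$ quoted for molecular currents in Ref. [6] cannot result from isoscalar currents.

**Signature II: the zero for $J_3$ and its breaking.** For $J_3$, $W_{12}$ contains no $e_c$. The charm part of Eq. (10) is thus
$$\hat\Pi_A^c=2e_cS\,B_qB_s\hat A .$$
It vanishes unless both lines of the light diquark flip chirality. This proves the perturbative zero observed in Ref. [6], and it shows that the zero is not exact.

Let $\rho_0^{\rm flip}$ be the density of the term $4SB_qB_sB$ in $\Pi_B$. Equation (3) gives $\rho_M^c=e_c\rho_0^{\rm flip}/2m_c$, so
$$\mu_c(J_3)=\frac f2\,\mu_0,\qquad f=\frac{\{\rho_0^{\rm flip}\}}{\{\rho_0\}} .\tag{11}$$
The number $f$ is the share of the double-flip terms in the chirally odd mass sum rule. In the notation of Appendix A, the first terms are
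$$\rho_M^c=e_c\int d\alpha\,d\beta\left[-\frac{m_s\langle\bar qq\rangle}{384\pi^6}\,\alpha\eta\Delta^3+\frac{\langle\bar qq\rangle\langle\bar ss\rangle}{96\pi^4}\,\alpha\Delta^2+\dots\right].\tag{12}$$
Both terms are positive. The first involves a single condensate and does not rely on vacuum saturation. Reference [6] misses them because its spectator lines carry no quark condensate.

The perturbative zero is also not a property of the $\frac12^-$ state, since $\hat\Pi_B^c=2e_cSA_qA_s\hat B$ is nonzero already in perturbation theory. For $m_cr\gg1$ we have $A=B$ and $\hat A=\hat B$, and the components $\tau_3=\pm1$ select negative and positive parity. Their perturbative weights $\Pi_A\pm\Pi_B$ are in the ratio $3:1$. Their charm responses are
$$\frac{\hat\Pi_A^c\pm\hat\Pi_B^c}{\Pi_A\pm\Pi_B}=\begin{cases}+\mu_0r/3,&\tau_3=+1,\\-\mu_0r,&\tau_3=-1,\end{cases}\tag{13}$$
and these cancel in the weighted sum. The first line holds for arbitrary $B_q$ and $B_s$. In the heavy-quark limit, the negative-parity component of $J_3$ therefore has $\mu_c=\mu_0/3$.

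A protected zero does exist for other currents. Suppose $J=\sum_iO_i\,(\bar c\Gamma_ic)$, where the bilinears are color singlets with a common charge parity. By Furry's theorem, the charm loop with one photon vanishes unless at least three gluons are attached. For these currents $\mu_c=O(\alpha_s^3)$, apart from annihilation contractions.

**Signature III: an identity between the magnetic and mass sum rules.** Let $J=OQ$, where $Q$ is $c$ or $h$ and $O$ is a Lorentz scalar or pseudoscalar four-quark cluster. Assume only that the $Q$ line is free apart from its gauge link. Then
$$\boxed{\ \rho_M(s)=\frac{e_Q}{m_c}\,\rho_0(s)\ }\tag{14}$$
whatever the interactions inside $O$.

To see this, write $\Pi=L\,G_Q$, where $L$ is the gauge-linked correlator of $O$. The function $L$ is a scalar. A term linear in $F$ would have to contain $F_{\mu\nu}x^\mu q^\nu$ or $\tilde F_{\mu\nu}x^\mu q^\nu$, and both vanish for a real photon. Hence $\Pi_B=LB$ and $\hat\Pi_A=e_QL\hat A$. Equations (3) and (4) now give Eq. (14).

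The currents $J_1$ and $J_4$ have this form with $Q=h$. The isoscalar molecular current
$$J_{\Xi_c\bar D}=\tfrac1{\sqrt2}\,\varepsilon^{abc}\big[(\bar c\,i\gamma_5u)(d_a^TC\gamma_5s_b)-(u\leftrightarrow d)\big]c_c$$
has it with $Q=c$. Equation (5a) gives
$$\mu(J_1)=\mu(J_4)=-\mu_0,\qquad\mu(J_{\Xi_c\bar D})=+\mu_0,\tag{15}$$
with $\mu_u=\mu_d=\mu_s=0$. The condensates, the photon distribution amplitudes, $M^2$ and $s_0$ all cancel.

Other normalizations can only reduce the magnitude. Let $\zeta=\{\rho_0\}/\{\sqrt s\rho_1\}$. Spectral positivity gives $\zeta\le1$, and $\zeta=1$ for a pure $\frac12^-$ pole. Equation (5b) multiplies Eq. (15) by $\zeta$. The parity-projected residue of Ref. [7] multiplies it by $2\zeta/(1+\zeta)$.

**Signature IV: the charm spectrum of all currents.** We now consider every derivative-free isoscalar $udsc\bar c$ current in the representation $(\frac12,0)\oplus(0,\frac12)$, whether compact, molecular or mixed. We first treat the perturbative term, with massless light quarks.

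Parity fixes such a current in terms of its left-handed part. The correlator of that part is $\Pi_A+H\sigma_z\hat\Pi_A$. The three light lines act as $A_q^3$ times the identity, so different copies of the light Lorentz representations do not mix.

To count the copies, note that an isoscalar $ud$ pair is symmetric in the combined color and Dirac indices. There are two cases:

- A color $\bar{\mathbf3}$ pair lies in $2(0,0)\oplus(\frac12,\frac12)$ and leads to two overall color singlets.
- A color $\mathbf6$ pair lies in $(1,0)\oplus(0,1)\oplus(\frac12,\frac12)$ and leads to one.

Adding the strange quark gives $2\cdot3+2=8$ copies of $(\frac12,0)$, $2\cdot1+2=4$ copies of $(1,\frac12)$, one copy of $(\frac32,0)$, and their mirror images. Table II lists the chiralities of the pair $(c,h)$ that complete each copy to $(\frac12,0)$. The total number of currents is $24+16+8+4+1=53$.

**Table II.** Perturbative charm spectrum. The last column gives the eigenvalues of $\rho_M^c/e_c$ relative to $\rho_1$.

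| Light representation | Copies | States of $(c,h)$ | Eigenvalues |
|---|---|---|---|
| $(\frac12,0)$ | 8 | $LL$ singlet, $RR$ singlet, $LL$ triplet | $0,\ \pm\nu_1$ |
| $(0,\frac12)$ | 8 | $LR$, $RL$ | $\pm\nu_2$ |
| $(1,\frac12)$ | 4 | $LR$, $RL$ | $\pm\nu_2/3$ |
| $(\frac12,1)$ | 4 | $RR$ triplet | $0$ |
| $(\frac32,0)$ | 1 | $LL$ triplet | $0$ |

Let $X=\tau_3^c\tau_3^h$, which flips both charm chiralities. Terms with a single flip do not connect two left-handed currents. The charm lines therefore supply $A^2+B^2X$ to $\Pi_A$, and $e_c(\sigma_z^c-\sigma_z^h)(\hat AA+\hat BB\,X)$ to $\hat\Pi_A$.

Let $a,b$ be the $\rho_1$ densities of $A_q^3A^2$ and $A_q^3B^2$. Let $\hat a,\hat b$ be the $\rho_M$ densities of $A_q^3\hat AA$ and $A_q^3\hat BB$. We write $N$ and $\hat N$ for the matrices of $\rho_1$ and $\rho_M^c/e_c$.

In states with total spin $\frac12$ and $J_z=\frac12$, the operator $\sigma_z^c-\sigma_z^h$ only connects the pair singlet with the pair triplet, with matrix element $2/\sqrt3$. The last two rows of Table II thus give zero. The first row gives
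$$N=\begin{pmatrix}a&b&0\\b&a&0\\0&0&a\end{pmatrix},\qquad\hat N=\frac2{\sqrt3}\begin{pmatrix}0&0&\hat a\\0&0&\hat b\\\hat a&\hat b&0\end{pmatrix}.$$

In the second and third rows, the right-handed charm field forms a spin singlet with the right-handed light spinor. The left-handed one has $\langle\sigma_z\rangle=g$, where $g=1$ and $g=-\frac13$, respectively. The two spin states differ by the exchange $P=\frac12(1+\boldsymbol\sigma^c\cdot\boldsymbol\sigma^h)$, and their overlap is $\frac12$. The off-diagonal element of $\hat N$ vanishes because $(\sigma_z^c-\sigma_z^h)P$ is real and antisymmetric. Thus
$$N=\begin{pmatrix}a&b/2\\b/2&a\end{pmatrix},\qquad\hat N=g\hat a\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

Solving $\det(\hat N-\nu N)=0$ gives Table II, with
$$\nu_1^2=\frac2{3a}\left[\frac{(\hat a+\hat b)^2}{a+b}+\frac{(\hat a-\hat b)^2}{a-b}\right],\qquad\nu_2^2=\frac{\hat a^2}{a^2-b^2/4}.\tag{16}$$
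The same formulas hold with $a\to\{a\}$, and similarly for $b,\hat a,\hat b$. They then give the exact range of the charm part of $F_M$ over all currents.

Appendix B proves that, for every $s>4m_c^2$,
$$0\le b\le a,\qquad0\le\hat a\pm\hat b\le\frac{\sqrt s}{m_c}(a\pm b).\tag{17}$$
Inserting this in Eq. (16) gives $\nu_{1,2}^2\le4s/3m_c^2$. Every current therefore obeys, with normalization (5b) and for all $M^2$ and $s_0$,
$$\boxed{\ |\rho_M^c(s)|\le\frac2{\sqrt3}\frac{e_c\sqrt s}{m_c}\,\rho_1(s),\qquad|\mu_c|\le\frac2{\sqrt3}\,\mu_0=0.57\,\mu_N\ }\tag{18}$$
The constant cannot be lowered. As $s\to4m_c^2$, $b/a\to1$ and $\hat a/a\to2$, so $\nu_2$ saturates the bound.

The bound has a coordinate-space counterpart for arbitrary light-quark dynamics. Keep the charm lines free, and let the light correlator be any rotationally invariant non-negative matrix $\mathcal L(r)$, as required by reflection positivity.

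Fix a component $\tau_3=\pm1$ of the current, with spin up. Apply $(\mathcal L\otimes G_c\otimes G_h)^{1/2}$, at $H=0$, to its coefficient tensor. The resulting vector $\psi$ has $J=J_z=\frac12$, and
$$\Pi_A\pm\Pi_B=\|\psi\|^2,\qquad\hat\Pi_A^c\pm\hat\Pi_B^c=e_c\langle\psi|k^c\sigma_z^c-k^h\sigma_z^h|\psi\rangle .$$
On each charm line, $k=(\hat A+\tau_3\hat B)/(A+\tau_3B)$ has the eigenvalues
$$\frac r{2m_c}\,\frac{K_1\pm K_0}{K_2\pm K_1}\in\Big[0,\frac r{2m_c}\Big].\tag{19}$$
The range follows from $K_0\le K_1\le K_2$ and $2K_1\le K_0+K_2$.

In each joint eigenspace of $k^c$ and $k^h$, the expectation value is linear in the two eigenvalues. It is therefore extremal at a corner of the square defined by Eq. (19). At the corners the spin operator is $0$, $\sigma_z^c$, $-\sigma_z^h$ or $\sigma_z^c-\sigma_z^h$, and each is bounded by $2/\sqrt3$ for total spin $\frac12$. Adding the two components gives
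$$|\hat\Pi_A^c(r)|\le\frac2{\sqrt3}\,\mu_0\,r\,\Pi_A(r)\qquad\text{for all }r.\tag{20}$$
A dominant pole gives $\hat\Pi_A^c/\Pi_A=\mu_c\,r\,[1+O(1/m_Pr)]$, so the same constant limits the moment read from this ratio. Equation (20) concerns the correlator without continuum subtraction. We have proved the subtracted form (18) only for the perturbative term.

### C. Current-by-current interpretation

In $J_1$ and $J_4$ the anticharm quark carries the whole spin. The different diquark structures enter only through $L$, which cancels in the moment.

For $J_2$, Eqs. (3) and (10) give
$$\hat\Pi_A^c=\frac{e_cr}{2m_c}\Pi_B+2e_cS_{ud}B_s\,(A\hat B-\hat AB),\qquad\mu_c(J_2)=(1+\delta)\mu_0 .\tag{21}$$
Here $\delta$ is the contribution of the second term to Eq. (5a), in units of $\mu_0$. It vanishes in the chirally symmetric limit $B_s=0$. It also vanishes in the heavy-quark limit, because $A\hat B-\hat AB\propto K_0K_2-K_1^2$ is of relative order $1/m_cr$.

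Light-quark terms occur only for $J_2$ and $J_3$, through $W_{12}$. Their perturbative and magnetic-susceptibility terms all have the sign of the quark charge. These terms therefore give $\mu_s<0$ for both currents.

The charm contributions of $J_1$ and $J_2$ have opposite signs in the perturbative OPE. Those of $J_3$ and $J_4$ have opposite signs once Eq. (12) is included. Since a physical state has only one $\mu_c$, neither pair can be saturated by a single common pole at these orders.

### D. Comparison with other theoretical approaches

The nonzero charm contributions of Ref. [6] have magnitudes between $2\mu_0$ and $3.5\mu_0$. They exceed the bound (18). The terms we omit cannot explain this, because all $e_c$ terms in that paper are perturbative. Its values of $\mu_s$ for $J_2$ and $J_3$ are positive, opposite to the leading terms found here.

Two checks indicate that the printed densities of Ref. [6] need correction:

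1. Their perturbative terms contain $\int ds\,e^{-s/M^2}(s-s_{\min})^7$, which has mass dimension 16, whereas $\lambda^2$ has dimension 12.
2. For massless quarks, the perturbative term of $J_2$ must be symmetric under $e_s\leftrightarrow e_c$. Our Eq. (A2) is symmetric, whereas Ref. [6] has the combination $2e_c-9e_s$.

The values $\pm\mu_0$ are those that the additive quark model [3,4] assigns to these spin couplings, with a constituent mass in place of $m_c$. Equation (14) shows that the relativistic sum rule reproduces them at finite $m_c$. For $J_1$ and $J_4$, this removes the gap between compact LCSR and quark-model magnitudes reported in Ref. [6]. The identity also applies to the doubly strange currents $J_1$ and $J_4$ of Ref. [8].

### E. Experimental outlook

Neither the ratio $\mu_u/\mu_d$ nor the magnitude of the moment separates $J_4$ from the $\Xi_c\bar D$ current, but the sign does. If the $P_{\psi s}^\Lambda(4338)$ saturates the $J_4$ sum rule, its moment is close to $-0.5\,\mu_N$. If it saturates the $\Xi_c\bar D$ sum rule, its moment is close to $+0.5\,\mu_N$. A determination of the sign alone, in experiment or on the lattice, would test these two assignments.

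## IV. Summary

Of the two signatures proposed in Ref. [6], the first is isospin symmetry and holds for every isoscalar state. The second holds only without chirality flips in the light diquark, and Eq. (11) replaces it.

We have established two further results. Equation (14) reduces the magnetic sum rule of every scalar-cluster current to its mass sum rule, which gives $\mu(J_1)=\mu(J_4)=-0.49\,\mu_N$ and the opposite sign for $\Xi_c\bar D$. Table II gives the perturbative charm response of all 53 currents, with the sharp bound $|\mu_c|\le0.57\,\mu_N$.

Apart from the isospin and Furry arguments, these results neglect gluon field-strength insertions on the charm lines. For $J_2$ and $J_3$, gluon exchange between light lines is neglected as well. The omitted terms include radiative corrections, gluon-condensate terms and three-particle photon amplitudes, and we have not estimated them. The total moments of $J_2$ and $J_3$ are given as explicit sum rules but have not been evaluated numerically.

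## Appendix A: Explicit form of the spectral densities

Define
$$I_p=\frac1{16\pi^2}\int_0^\infty dt\,t^p\,e^{-m_c^2/t-r^2t/4}.$$
Then $A=\frac r2I_1$, $B=m_cI_0$, $\hat A=\frac r2I_0$ and $\hat B=m_cI_{-1}$.

Write $r^{-2k}=\int_0^\infty dt\,t^{k-1}e^{-r^2t/4}/[4^k(k-1)!]$. In a product $r^{-2k}I_pI_q$, rescale the three parameters to $\alpha t$, $\beta t$ and $\eta t$, with $\eta=1-\alpha-\beta$. For $k\ge1$ and $n=p+q+k\ge0$, this gives
$$r^{-2k}I_pI_q=\int ds\,D_{\sqrt s}\int d\alpha\,d\beta\,\frac{\alpha^p\beta^q\eta^{k-1}\Delta^n}{16\pi^2\,4^k(k-1)!\,n!},\qquad\Delta=s-\frac{m_c^2}\alpha-\frac{m_c^2}\beta .\tag{A1}$$
The integration region is $\alpha,\beta,\eta,\Delta>0$. For $\rho_1$, expand $\frac r2r^{-2k}I_pI_q$ in $A_{\sqrt s}$, which replaces $n$ by $n-1$.

Restoring the factor 384, the perturbative magnetic densities are
$$\rho_M^{J_1}=\tfrac14\rho_M^{J_4}=-e_c\mathcal I_c,\qquad\rho_M^{J_2}=2e_c\mathcal I_c+e_s\mathcal I_q,\qquad\rho_M^{J_3}=\tfrac12(e_u+e_d+2e_s)\mathcal I_q,\tag{A2}$$
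where
$$\mathcal I_c=\int d\alpha\,d\beta\,\frac{\alpha\eta^3\Delta^5}{122880\,\pi^8},\qquad\mathcal I_q=\int d\alpha\,d\beta\,\frac{\alpha\beta\eta^2\Delta^5}{20480\,\pi^8}.$$
At $m_c=0$ one finds $\mathcal I_q=2\mathcal I_c$, as the $s\leftrightarrow c$ symmetry requires.

For the charm part of $J_3$, setting $S=A_qA$ gives
$$\hat\Pi_A^c=\frac r2\,\frac{192\,e_c}{\pi^2r^2}\,B_qB_s\,I_1I_0 .$$
Applying Eq. (A1) with $k=2$ and $k=1$ yields Eq. (12).

## Appendix B: Proof of Eq. (17)

Write $A_q^3=\int d\kappa^2\,\sigma(\kappa^2)A_\kappa$, where $\sigma\propto\kappa^4$ is positive. For the charm pair, set
$$v^2=1-\frac{4m_c^2}{w^2},\qquad\int_w=\int_{4m_c^2}^\infty\frac{dw^2\,v}{16\pi^2}.$$
Two-body phase space gives $D^2=\int_wD_w$. Differentiating this relation, and using $K_2(z)-K_0(z)=2K_1(z)/z$, we obtain
$$A^2+B^2=\int_w\frac{w^2}2D_w,\qquad A^2-B^2=\int_w\frac{w^2v^2}2D_w,$$
$$\hat AA-\hat BB=\int_wD_w,\qquad2\hat AA=\frac r2\int_wA_w .$$

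Now combine the masses $w$ and $\kappa$ at total energy $\sqrt s=E_w+E$. Parametrize the relative momentum by $k=w\sinh y$, so that $E_w=w\cosh y$ and $E=\sqrt{k^2+\kappa^2}$. With $\Phi=k/(8\pi^2\sqrt s)$,
$$D_wA_\kappa=\int ds\,\Phi\frac E{\sqrt s}A_{\sqrt s},\qquad A_wA_\kappa=\int ds\,\Phi\,(E_wE+k^2)D_{\sqrt s}.$$
Since $\partial_sA_{\sqrt s}=-\frac r2D_{\sqrt s}$, the first relation can also be written as
$$D_wA_\kappa=\frac r2\int ds\,R\,D_{\sqrt s},\qquad R=\int^sds\,\Phi\frac E{\sqrt s}=\frac{w^2}{8\pi^2}(\sinh y\cosh y-y).$$

Define $\langle Y\rangle=\int d\kappa^2\sigma\int_w\Phi\,Y$, which is an integral with positive weight. Then
$$a+b=\frac{\langle w^2E\rangle}{2\sqrt s},\qquad a-b=\frac{\langle w^2v^2E\rangle}{2\sqrt s},\qquad\hat a-\hat b=\langle\mathcal G\rangle,\qquad\hat a+\hat b=\langle\mathcal P\rangle,\tag{B1}$$
where
$$\mathcal G=\frac R\Phi=\sqrt s\,w\Big(\cosh y-\frac y{\sinh y}\Big),\qquad\mathcal P=E_wE+k^2-\mathcal G=\frac{wEy}{\sinh y}+w^2(y\coth y-1).$$
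Both $\mathcal G$ and $\mathcal P$ are non-negative. Together with $0\le v\le1$, this proves the lower bounds in Eq. (17) and $b\le a$.

For the upper bounds, use $\sqrt s\ge E_w$ and $\sinh^2y\ge y^2\ge3(y\coth y-1)$. These give
$$\mathcal G\ge w^2\big[\sinh^2y-(y\coth y-1)\big]\ge2w^2(y\coth y-1),$$
and hence
$$\mathcal P\le wE+\tfrac12\mathcal G .\tag{B2}$$

At fixed $s$ and $\kappa$ we have $k\,\partial k/\partial w^2=-E/2\sqrt s$. It follows that
$$-w^2\frac{\partial R}{\partial w^2}=\frac{w^2}{8\pi^2}\Big(y-\frac k{\sqrt s}\Big)=\Phi\mathcal P .$$
Now integrate $\partial(wv)^3/\partial w^2=\frac32wv$ against $R$ by parts. The boundary terms vanish, because $v=0$ at one end and $R=0$ at the other. With Eq. (B2),
$$\tfrac32\langle w\mathcal G\rangle=\langle wv^2\mathcal P\rangle\le\langle w^2v^2E\rangle+\tfrac12\langle w\mathcal G\rangle .$$
Thus $\langle w\mathcal G\rangle\le\langle w^2v^2E\rangle$. Since $w\ge2m_c$,
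$$\hat a-\hat b\le\frac{\langle w^2v^2E\rangle}{2m_c}=\frac{\sqrt s}{m_c}(a-b).$$
Combining this with Eq. (B2) gives
$$\hat a+\hat b\le\Big\langle E\Big(w+\frac{w^2-4m_c^2}{4m_c}\Big)\Big\rangle\le\frac{\langle w^2E\rangle}{2m_c}=\frac{\sqrt s}{m_c}(a+b).$$
The second inequality is equivalent to $(w-2m_c)^2\ge0$. This completes the proof of Eq. (17).

Finally, as $s\to4m_c^2$ we have $v\to0$, $w,E_w\to2m_c$ and $k\le E\to0$. Equation (B1) then gives $b/a\to1$ and $\hat a/a\to2$, which establishes the sharpness of Eq. (18).
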